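\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Method for obtaining perfect and bright phonon blockade\\
in a nanomechanical resonator coupled to a charge qubit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phonon blockade based on a second-order qubit--resonator coupling
normally suppresses the second phonon only approximately, and keeps
the mean phonon number below $1/2$. We show that a different coupling
of the same order removes both limits. It combines a qubit drive
proportional to $1-b^{\dagger}b$ with a red sideband, and it is
induced by modulating a longitudinal coupling. We solve the effective
master equation at zero temperature without truncating the Fock
space. The correlation function $g_{2}(0)$ is exactly zero for all
coupling strengths, decay rates and qubit dephasing rates, while the
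mean phonon number approaches one as the mechanical quality factor
grows. For a qubit with dephasing, we prove that no other interaction
of at most second order in the phonon operators gives perfect
blockade, and we find the asymptotically sharp limit on its
brightness. With added two-phonon damping, we also bound $g_{2}(0)$
and the single-phonon probability at any temperature.
\end{abstract}

\maketitle

\section{Introduction}

Superconducting qubits can now prepare and resolve individual quanta
of mechanical motion~\cite{Chu18}. A natural next task is to hold a
nanomechanical resonator (NAMR) in a nonclassical state indefinitely,
using continuous drives alone. Phonon blockade
(PB)~\cite{Liu10,Didier11}, the mechanical counterpart of photon
blockade~\cite{Imamoglu97}, serves this purpose. Its quality is
measured by the steady-state brightness $\langle n\rangle$ and by
\begin{equation}
g_{2}(0)=\frac{\langle \hat n(\hat n-1)\rangle}{\langle n\rangle^{2}},
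\end{equation}
where $\hat n=b^{\dagger}b$ counts phonons. We call the blockade
\emph{perfect} if $g_{2}(0)=0$ and $\langle n\rangle>0$.

Wang, Miranowicz, Li, and Nori~\cite{Wang16} obtained PB from a
second-order interaction. A charge qubit with longitudinal coupling
$g$ to a NAMR of frequency $\omega_{0}$ is driven with strength
$\Omega_{\rm p}$. This induces the term
$\lambda(\sigma_{+}b^{2}+{\rm H.c.})$, with
$\lambda=2\Omega_{\rm p}g^{2}/\omega_{0}^{2}$. Let $\Gamma$ and
$\kappa$ be the qubit and NAMR decay rates, and $\epsilon$ a resonant
force. For $4\lambda^{2}/\Gamma\gg\kappa,\epsilon$, their result is
\begin{equation}
g_{2}(0)\simeq\frac{(8\epsilon^{2}+\kappa^{2})\Gamma^{2}}{16\lambda^{4}},
\quad
\langle n\rangle\simeq\frac{4\epsilon^{2}}{8\epsilon^{2}+\kappa^{2}}<\frac12 .
\label{old}
\end{equation}

\subsection{Obstacles to perfect and bright blockade}

Later work has improved on Eq.~(\ref{old}) in three main ways.

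(1) Interference can cancel the leading two-quantum
amplitude~\cite{Liew10}, also in two-photon Jaynes--Cummings
models~\cite{Zhou25,Chang26}. A drive-dependent residue remains.
Abd-Rabbou and Qiao~\cite{AbdRabbou26} showed that, for a weakly
driven cavity exchanging single quanta with a driven two-level
emitter, $g_{2}(0)$ falls at best linearly with $\langle n\rangle$.
Dephasing adds a floor.

(2) Strong nonlinearities can raise the brightness above $1/2$,
either by resolving the Fock levels~\cite{Rips12,Holland15,LiuLi26}
or through three-body interactions. With two modes and a qubit, Lu and
L\"u~\cite{Lu26} obtained a brightness deficit that scales as the
square root of the mode loss. Their blockade becomes perfect only in
the limit of infinite three-body coupling. Related weak-coupling
sources retain a trade-off between purity and
brightness~\cite{Zhao26,LiuWang26}.

(3) A vanishing matrix element cuts the Fock ladder exactly, as in
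micromaser trapping states~\cite{Filipowicz86}. Zeros of
Franck--Condon factors do this with continuous drives and can
stabilize Fock states~\cite{Morigi97,Souquet16,Cheng18}. However, a
zero at one phonon needs a displacement of order one, which for a
static longitudinal coupling means $g\ge\omega_{0}/2$. The cubic drive
$b^{\dagger}(\hat n-1)+{\rm H.c.}$~\cite{Roberts20,Lingenfelter21}
works with weak nonlinearity. Its steady state has
$\langle n\rangle<1/2$ and no Wigner negativity, and it is
exponentially sensitive to drive mismatch~\cite{Lingenfelter21}.

\subsection{Summary of the results}

We use the matrix-element idea of (3) in the interaction
\begin{equation}
H_{2}=\Lambda\sigma_{x}(1-\hat n)+G(\sigma_{+}b+\sigma_{-}b^{\dagger}),
\label{H2}
\end{equation}
where $\Lambda$ can be as large as $\lambda$. Within the effective
master equation of Sec.~II, it has the following properties.

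(1) At zero temperature the blockade is perfect for all nonzero
$\Lambda$ and $G$ and for any dephasing rate. Neither strong coupling
nor weak driving is needed.

(2) The brightness tends to one as $\kappa\to0$. The deficit has the
same square-root scaling as in Ref.~\cite{Lu26}, but it is reached
with one mode and with $g_{2}(0)=0$ at finite coupling.

(3) In the presence of dephasing, Eq.~(\ref{H2}) is the only
Hamiltonian of at most second order in $b$ and $b^{\dagger}$ that
gives perfect PB, up to phases and diagonal terms.

(4) With two-phonon damping, the multiphonon population has a bound
that is linear in the thermal noise and quadratic in the drive
mismatch.

To our knowledge, perfect steady-state blockade with brightness near
one has not previously been obtained from a time-independent
second-order coupling.

Section~II derives the interaction, and Sec.~III solves the
zero-temperature problem. Section~IV treats noise and the corrections
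to the effective model. Section~V concerns detection, and Sec.~VI
concludes. All quoted numbers are evaluations of analytical formulas.

\section{Model}

\subsection{Hybrid system with a modulated coupling}

We start from the circuit of Ref.~\cite{Wang16}. A voltage on the NAMR
produces the coupling $g\sigma_{z}(b+b^{\dagger})$ to a Cooper-pair
box, and a flux line drives the qubit. We let this voltage oscillate,
as in other proposals with modulated longitudinal
coupling~\cite{Didier15,Liao16}, so that
\begin{equation}
g(t)=g_{0}+g_{1}\cos\nu t .
\end{equation}
Write $\sigma_{z}=2\Pi_{e}-1$ with $\Pi_{e}=|e\rangle\langle e|$. The
Lorentz force is used only to cancel the classical term
$-g(t)(b+b^{\dagger})$. In the frame rotating at the qubit frequency,
with $\hbar=1$,
\begin{equation}
\begin{split}
H(t)={}&\omega_{0}\hat n+[2g(t)(b+b^{\dagger})+\delta(t)]\Pi_{e}\\
&+[\Omega(t)\sigma_{+}+{\rm H.c.}].
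\end{split}
\label{Hlab}
\end{equation}
The gate voltage compensates the oscillating offset charge and sets
$\delta(t)$. The drive is an amplitude-modulated carrier plus a first
red sideband,
\begin{equation}
\Omega(t)=\Omega_{0}+\Omega_{\rm p}\cos\nu t-\Omega_{\rm r}e^{i\omega_{0}t},
\label{drive}
\end{equation}
with real amplitudes. We take $\nu/\omega_{0}$ irrational.

\subsection{Induced phonon-number-dependent drive}

When the qubit is excited, the forced classical amplitude of the NAMR
is $-\eta(t)$, where $i\dot\eta=\omega_{0}\eta-2g(t)$. Explicitly,
\begin{equation}
\begin{gathered}
\eta(t)=\eta_{0}+\eta_{-}e^{-i\nu t}+\eta_{+}e^{i\nu t},\\
\eta_{0}=\frac{2g_{0}}{\omega_{0}},\qquad
\eta_{\pm}=\frac{g_{1}}{\omega_{0}\pm\nu}.
\end{gathered}
\end{equation}
Let $\hat D(\alpha)=e^{\alpha b^{\dagger}-\alpha^{*}b}$ and
$U=[\,|g\rangle\langle g|+\Pi_{e}\hat D(-\eta)]e^{-i\omega_{0}\hat nt}$.
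In $U^{\dagger}HU-iU^{\dagger}\dot U$ the longitudinal coupling
cancels and leaves the shift $(\delta-2g\,{\rm Re}\,\eta)\Pi_{e}$.
Choosing $\delta=2g\,{\rm Re}\,\eta$, we obtain exactly
\begin{equation}
\tilde H(t)=\Omega(t)\,\sigma_{+}\hat D\big(\eta(t)e^{i\omega_{0}t}\big)+{\rm H.c.}
\label{Htilde}
\end{equation}

We now make the rotating-wave approximation (RWA), replacing
$\tilde H$ by its time average, denoted by an overbar. This requires
each discarded frequency to be large compared with its Fourier
amplitude and with the decay rates. The $(m,n)$ Fock element of the
displacement in Eq.~(\ref{Htilde}) is $e^{i(m-n)\omega_{0}t}$ times a
function of period $2\pi/\nu$. The carrier therefore selects $m=n$,
and the sideband selects $m=n-1$:
\begin{equation}
H_{\rm eff}=\sigma_{+}[f(\hat n)+h(\hat n)b]+{\rm H.c.}
\label{Heff}
\end{equation}
In terms of $y=|\eta(t)|^{2}$ and the Laguerre polynomials,
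\begin{align}
f(n)&=\overline{(\Omega_{0}+\Omega_{\rm p}\cos\nu t)\,e^{-y/2}L_{n}(y)},\\
h(n)&=\frac{\Omega_{\rm r}}{n+1}\,\overline{\eta^{*}e^{-y/2}L_{n}^{(1)}(y)} .
\end{align}
Both functions are real, because $\eta(-t)=\eta^{*}(t)$. We fix
$\Omega_{0}$ by the linear condition
\begin{equation}
f(1)=0,
\label{null}
\end{equation}
and define $\Lambda=f(0)$ and $G=h(0)$, both taken positive. Shaping
$f(n)$ by combining Franck--Condon factors is a known technique for
trapped ions~\cite{Vogel98}. Here the modulation supplies the
different factors.

For small $\eta$ we have $e^{-y/2}L_{n}(y)\simeq1-(n+\frac12)y$ and
$\overline{y\cos\nu t}=\eta_{0}(\eta_{+}+\eta_{-})$.
Equation~(\ref{Heff}) then reduces to Eq.~(\ref{H2}), with
\begin{equation}
\Lambda\simeq\frac{4\Omega_{\rm p}g_{0}g_{1}}{\omega_{0}^{2}-\nu^{2}},\quad
G\simeq\eta_{0}\Omega_{\rm r},\quad
\Omega_{0}\simeq\frac32\Lambda .
\end{equation}
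For $g_{0}=g_{1}=g/2$ and $\nu=\omega_{0}/\sqrt2$, the peak coupling
is $g$ and $\Lambda\simeq\lambda$. The values
$\omega_{0}/2\pi=1$~GHz, $g/2\pi=80$~MHz and
$\Omega_{\rm p}/2\pi=100$~MHz of Ref.~\cite{Wang16} give
$\Lambda/2\pi\simeq1.28$~MHz. Unless stated otherwise, we keep all
orders in $\eta$.

With
$\mathcal D[J]\rho=J\rho J^{\dagger}-\frac12\{J^{\dagger}J,\rho\}$,
the effective master equation is
\begin{equation}
\begin{split}
\dot\rho=\mathcal L\rho={}&-i[H_{\rm eff},\rho]
+\Gamma\mathcal D[\sigma_{-}]\rho
+\tfrac12\Gamma_{f}\mathcal D[\sigma_{z}]\rho\\
&+\kappa(n_{\rm th}+1)\mathcal D[b]\rho
+\kappa n_{\rm th}\mathcal D[b^{\dagger}]\rho\\
&+\kappa_{2}\mathcal D[b^{2}]\rho .
\end{split}
\label{ME}
\end{equation}
Here $\Gamma,\kappa>0$, $\Gamma_{f}$ is the pure dephasing rate, and
$n_{\rm th}$ is the thermal phonon number. The two-phonon damping
$\kappa_{2}\ge0$ is needed only in Sec.~IV. As in the analytical
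treatment of Ref.~\cite{Wang16}, we have not transformed the
dissipators with $U$. That correction is treated in Sec.~IV\,C.

\section{Analytical description of perfect phonon blockade}

We write $P_{nj}$ for the population of $|j,n\rangle$, with $j=g,e$,
and $P_{n}=P_{ng}+P_{ne}$.

\subsection{Exact cutoff of the phonon ladder}

Let $M=\hat n+\Pi_{e}$. The sideband conserves $M$, while the carrier
connects $M=n$ to $M=n+1$ with amplitude $f(n)$. By Eq.~(\ref{null}),
$H_{\rm eff}$ commutes with the projector $\Pi_{V}$ onto the subspace
$M\le1$,
\begin{equation}
V={\rm span}\{|g,0\rangle,|g,1\rangle,|e,0\rangle\}.
\end{equation}
Only quantum jumps cross the boundary of $V$, so
\begin{equation}
\begin{split}
\frac{d\langle\Pi_{V}\rangle}{dt}={}&\Gamma P_{1e}
+\kappa(n_{\rm th}+1)(2P_{2g}+P_{1e})\\
&+\kappa_{2}(2P_{2}+6P_{3g})
-\kappa n_{\rm th}(2P_{1g}+P_{0e}).
\end{split}
\label{flux}
\end{equation}

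For the rest of this section, set $n_{\rm th}=0$. All remaining terms
in Eq.~(\ref{flux}) are nonnegative, so a steady state has
$P_{2g}=P_{1e}=0$. If $P_{nj}=0$, positivity gives
$\rho|j,n\rangle=0$. Only the jump terms then contribute to
$\dot P_{nj}$, and
\begin{equation}
0=\dot P_{nj}\ge\kappa(n+1)P_{n+1,j}.
\end{equation}
By induction, every steady state is supported in $V$. We show next
that $\langle n\rangle>0$. Hence
\begin{equation}
P_{n}=0\quad(n\ge2),\qquad g_{2}(0)=0,
\label{main1}
\end{equation}
for all $\Lambda$, $G$, $\Gamma$, $\kappa$ and $\Gamma_{f}$. The cutoff
also survives detunings and any other Hamiltonian terms that are
diagonal in the states $|j,n\rangle$.

\subsection{Steady-state solution and brightness}

Label the three states of $V$ by $0$, $1$ and $e$, with populations
$p_{0}$, $p_{1}=\langle n\rangle$ and $p_{e}$. On $V$,
\begin{equation}
H_{\rm eff}=|e\rangle\big(\Lambda\langle0|+G\langle1|\big)+{\rm H.c.}
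\end{equation}
This is the configuration of coherent population
trapping~\cite{Arimondo96}. Qubit decay pumps the system towards the
dark state $\Lambda|1\rangle-G|0\rangle$, which is almost a single
phonon when $G\ll\Lambda$.

Put $\gamma=\Gamma/2+\Gamma_{f}$ and $\gamma'=\gamma+\kappa/2$. The
quantities
$(c_{1},c_{2},c_{3})=({\rm Re}\,\rho_{e0},{\rm Re}\,\rho_{e1},{\rm Im}\,\rho_{10})$
obey
\begin{equation}
\begin{gathered}
\dot c_{1}=Gc_{3}-\gamma c_{1},\qquad
\dot c_{2}=-\Lambda c_{3}-\gamma'c_{2},\\
\dot c_{3}=\Lambda c_{2}-Gc_{1}-\kappa c_{3}/2 .
\end{gathered}
\end{equation}
The sum of their squares decays, so they vanish in the steady state.
For $u=-{\rm Im}\,\rho_{e0}$, $v={\rm Im}\,\rho_{e1}$ and
$w=-{\rm Re}\,\rho_{10}$, stationarity requires
\begin{subequations}
\begin{align}
2Gv&=\kappa p_{1},\qquad 2\Lambda u=\kappa p_{1}+\Gamma p_{e},\label{sa}\\
\kappa w&=2(Gu-\Lambda v),\label{sb}\\
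\gamma'v&=\Lambda w-G(p_{1}-p_{e}),\label{sc}\\
\gamma u&=\Lambda(p_{0}-p_{e})-Gw.\label{sd}
\end{align}
\end{subequations}
Define
\begin{equation}
x=\frac{G^{2}}{\Lambda^{2}},\quad
C=\frac{2\Lambda^{2}}{\kappa\gamma},\quad
\mu=\frac{\kappa\gamma'}{2\Lambda^{2}},\quad
q=\frac{\kappa(1+\mu)}{\Gamma+\kappa}.
\end{equation}
Eliminating $u$ and $v$ from Eqs.~(\ref{sa})--(\ref{sc}) gives
\begin{equation}
p_{e}=\frac{q}{x}\,p_{1},\qquad
w=\frac{x+\mu-q}{\sqrt x}\,p_{1}.
\label{pew}
\end{equation}
Equation~(\ref{sd}) then fixes $p_{0}/p_{1}$, so the steady state is
unique. Normalization yields
\begin{equation}
\langle n\rangle=\frac{1}{1+a_{0}+x+a_{1}/x},
\label{main2}
\end{equation}
where
\begin{equation}
a_{0}=\frac1C+\mu-q,\qquad
a_{1}=q\left(2+\frac{\gamma\Gamma}{2\Lambda^{2}}\right).
\end{equation}
The best sideband strength is $x=\sqrt{a_{1}}$, for which
\begin{equation}
\begin{split}
\langle n\rangle_{\max}&=\frac{1}{1+a_{0}+2\sqrt{a_{1}}}\\
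&=1-\sqrt{\frac{8\kappa}{\Gamma}+\frac4C}+O(\kappa)
\end{split}
\label{nmax}
\end{equation}
as $\kappa\to0$ at fixed $\Lambda$, $\Gamma$ and $\Gamma_{f}$.
Table~\ref{tab} lists some values. For comparison, the brightness in
Eq.~(\ref{old}) stays below $1/2$ at every quality factor.

\begin{table}[b]
\caption{Brightness from the first line of Eq.~(\ref{nmax}) for
$\omega_{0}/2\pi=1$~GHz, $\Lambda/2\pi=1.28$~MHz and
$\Gamma/2\pi=1$~MHz. Every entry has $g_{2}(0)=0$ in the effective
model.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$Q=\omega_{0}/\kappa$&$5\times10^{3}$&$5\times10^{4}$&$5\times10^{5}$&$5\times10^{6}$\\
\hline
$\Gamma_{f}=0$&0.473&0.715&0.885&0.960\\
$\Gamma_{f}=2\Gamma$&0.388&0.676&0.870&0.955
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Phonon antibunching and Wigner negativity}

Since $b\rho b^{\dagger}=p_{1}|g,0\rangle\langle g,0|$, the loss of a
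phonon resets the whole system. Refilling the NAMR takes two coherent
steps, with amplitude $-\Lambda G\tau^{2}/2$ after a short delay
$\tau$. The quantum regression theorem gives
\begin{equation}
g_{2}(\tau)=\frac{\Lambda^{2}G^{2}}{4\langle n\rangle}\tau^{4}+O(\tau^{5}).
\end{equation}
The antibunching dip is thus quartic, whereas that of a driven
two-level system is quadratic.

The Wigner function of the NAMR is
\begin{equation}
W(z)=\frac2\pi e^{-2|z|^{2}}
\big(1-2p_{1}+4p_{1}|z|^{2}-4w\,{\rm Re}\,z\big).
\end{equation}
It takes negative values exactly when $w^{2}>p_{1}(1-2p_{1})$. An
ideally blockaded, force-driven NAMR has a coherence of modulus
$2\epsilon\kappa/(8\epsilon^{2}+\kappa^{2})$, which only reaches
equality. By Eqs.~(\ref{pew}) and (\ref{main2}), our condition reads
\begin{equation}
\frac{\Gamma-\kappa^{2}\Gamma_{f}/(2\Lambda^{2})}{\Gamma+\kappa}
>\frac{a_{1}-(\mu-q)^{2}}{x}.
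\end{equation}
It holds for sufficiently large $G$ whenever
$2\Lambda^{2}\Gamma>\kappa^{2}\Gamma_{f}$. For $\kappa/\Gamma\to0$ at
fixed $C$, it reduces to $2G^{2}>\kappa\gamma$, which involves only
the linear coupling. There is then no threshold in the nonlinear
cooperativity $C$, although the negativity is very small for $C\ll1$.

\subsection{Uniqueness and optimality of the interaction}

Replace $H_{\rm eff}$ in Eq.~(\ref{ME}) by any time-independent
Hamiltonian
\begin{equation}
H=H_{g}|g\rangle\langle g|+H_{e}\Pi_{e}+\sigma_{+}L+\sigma_{-}L^{\dagger},
\end{equation}
where $H_{g}$, $H_{e}$ and $L$ are polynomials of degree at most two
in $b$ and $b^{\dagger}$. We prove the following statement.
\emph{If $\Gamma_{f}>0$ and a steady state shows perfect PB, then
$H_{g}$ and $H_{e}$ are diagonal in the Fock basis, and}
\begin{equation}
L=\Lambda(1-\hat n)+Gb,\qquad\Lambda G\ne0 .
\label{unique}
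\end{equation}
The phases of $\Lambda$ and $G$ can be absorbed into $|e\rangle$
and $b$.

Let $S$ be the support of the steady state. It is invariant under
every jump operator $J$ and under
$H_{\rm nH}=H-\frac i2\sum_{J}J^{\dagger}J$~\cite{Baumgartner08}.
Indeed, for $\phi\perp S$,
\begin{equation}
0=\langle\phi|\dot\rho|\phi\rangle
=\sum_{J}\langle\phi|J\rho J^{\dagger}|\phi\rangle .
\end{equation}
Thus $\langle\phi|J\rho=0$ for each $J$, and then
$0=\langle\phi|\dot\rho=-i\langle\phi|H_{\rm nH}\rho$.

Invariance under $\sigma_{z}$ gives
$S=(|g\rangle\otimes S_{g})\oplus(|e\rangle\otimes S_{e})$, and
invariance under $\sigma_{-}$ gives $S_{e}\subseteq S_{g}$. Both are
$b$-invariant subspaces of
$E_{1}={\rm span}\{|0\rangle,|1\rangle\}$. Each is therefore $\{0\}$,
$E_{0}={\rm span}\{|0\rangle\}$, or $E_{1}$. Since
$\langle n\rangle>0$, we have $S_{g}=E_{1}$. The operator
$\sum_{J}J^{\dagger}J$ is diagonal and so preserves $S$. Hence $H$
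preserves $S$ too.

A quadratic polynomial that preserves $E_{0}$ or $E_{1}$ contains
neither a $b^{\dagger}$ nor a $b^{\dagger2}$ term. If its adjoint also
preserves that space, it is diagonal. Thus $H_{g}$ is diagonal.

If $S_{e}=\{0\}$, only $H_{g}$ acts on $S$. If $S_{e}=E_{1}$, then
$H_{e}$ and $L$ are diagonal as well. Both cases give
$d\langle n\rangle/dt=-\kappa\langle n\rangle\neq0$, a contradiction.
Hence $S_{e}=E_{0}$, so $S=V$ and $H_{e}$ is diagonal.

The condition $LE_{1}\subseteq E_{0}$ now forces
$L=\Lambda(1-\hat n)+Gb+\lambda'b^{2}$, and
$L^{\dagger}E_{0}\subseteq E_{1}$ forces $\lambda'=0$. Finally, $H$
conserves $\hat n$ if $G=0$, and it conserves $M$ if $\Lambda=0$.
Damping would then empty the NAMR. This proves Eq.~(\ref{unique}).

In particular, a dephasing qubit cannot give perfect blockade in the
Jaynes--Cummings, Rabi or two-phonon Jaynes--Cummings models. This
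remains true for any added linear or parametric drives that are time
independent in the chosen frame.

The same result limits the brightness of the whole class, including
all detunings. For a state on $V$, the Hamiltonian conserves the
purity and dephasing cannot increase it. Using
$(\rho^{2})_{jj}\ge p_{j}^{2}$, we find
\begin{equation}
0=\frac12\frac{d}{dt}{\rm Tr}\rho^{2}
\le\Gamma p_{e}(p_{0}-p_{e})-\kappa p_{1}(p_{1}-p_{0}).
\end{equation}
Normalization gives $p_{e}(p_{0}-p_{e})\le(1-p_{1})^{2}/8$ and
$p_{1}-p_{0}\ge2p_{1}-1$. Therefore
\begin{equation}
(1-\langle n\rangle)^{2}\ge
\frac{8\kappa}{\Gamma}\langle n\rangle(2\langle n\rangle-1).
\end{equation}
To leading order in $\kappa/\Gamma$, the deficit is at least
$\sqrt{8\kappa/\Gamma}$. Equation~(\ref{nmax}) approaches this value,
including the constant, for $\Lambda^{2}\gg\gamma\Gamma$.

\subsection{Multiphonon blockade}

If $\Omega_{0}$ is tuned to give $f(N)=0$, the argument of
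Sec.~III\,A confines every steady state to $M\le N$. At second order,
$L=\Lambda(N-\hat n)+Gb$. Its null vector $|d\rangle$ has $d_{n}=0$ for
$n>N$ and
\begin{equation}
d_{n}=-\frac{G\sqrt{n+1}}{\Lambda(N-n)}\,d_{n+1}\qquad(n<N).
\end{equation}
This is a number-coherent state of the type studied in
Ref.~\cite{Fu00}. It tends to $|N\rangle$ as $G/\Lambda\to0$.

For $\Gamma_{f}>0$ and $\kappa_{2}=0$, the steady states tend to
$|g,d\rangle$ as $\kappa\to0$. To see this, note that any limit point
is stationary at $\kappa=0$ and has $M\le N$. As in Sec.~III\,D, its
support obeys $LS_{g}\subseteq S_{e}\subseteq S_{g}$ and
$L^{\dagger}S_{e}\subseteq S_{g}$. The population of $|g,d\rangle$
grows at the rate $\Gamma\langle e,d|\rho|e,d\rangle$, which must
vanish, so $S_{e}\perp d$.

Now $L$ maps $S_{g}\cap d^{\perp}$ injectively into its subspace
$S_{e}$, so these two spaces coincide. The range of $L^{\dagger}$ is
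orthogonal to $d$, and hence $L^{\dagger}S_{e}\subseteq S_{e}$. But
$L^{\dagger}$ raises the highest occupied Fock level. Therefore
$S_{e}=\{0\}$ and $S_{g}={\rm span}\{d\}$. A second-order coupling can
thus stabilize any Fock state to arbitrary accuracy in the low-loss
limit.

\section{Robustness of the phonon blockade}

\subsection{Bound on the multiphonon population}

Equation~(\ref{null}) prevents the drive from creating a second
phonon, but a thermal bath can still supply one. To remove it we use
two-phonon damping, which has no effect inside $V$. Such damping was
also used as an aid in Ref.~\cite{Lu26}. It can be supplied by a lossy
mode~\cite{Leghtas15}, or by a second qubit driven as in
Ref.~\cite{Wang16}, with the static qubit--qubit shift compensated. If
that qubit decays at a rate $\Gamma_{a}\gg\lambda$, it gives
$\kappa_{2}\simeq4\lambda^{2}/\Gamma_{a}$ for the low Fock levels.

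We now allow any $n_{\rm th}$, a mismatch $f(1)\ne0$, and an
additional qubit excitation term
$\Gamma_{\uparrow}\mathcal D[\sigma_{+}]$. Define
\begin{equation}
\begin{gathered}
\Lambda_{*}=\sup_{n\ge2}\frac{|f(n)|}{n-1},\qquad
\tilde\kappa_{2}=\kappa_{2}-\frac{\Lambda_{*}^{2}}{2\Gamma},\\
r=2\kappa n_{\rm th}+\Gamma_{\uparrow}+\frac{f(1)^{2}}{\Gamma}.
\end{gathered}
\label{defs}
\end{equation}
For Eq.~(\ref{H2}), $\Lambda_{*}=\Lambda$. \emph{If
$\tilde\kappa_{2}>0$, every steady state satisfies}
\begin{equation}
\langle\hat n(\hat n-1)\rangle\le\frac{r}{\tilde\kappa_{2}} .
\label{main3}
\end{equation}

We prove this with a Lyapunov operator, a standard tool for
multiphoton damping~\cite{Azouit16}. Take $F=\max(M-1,0)$. The
sideband, the dephasing and any diagonal Hamiltonian terms do not
contribute to $\mathcal L^{\dagger}F$. Three contributions remain.

(i) The carrier and the qubit decay act within each pair
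$\{|g,n\rangle,|e,n\rangle\}$. They give zero for $n=0$. For $n\ge1$
they give
\begin{equation}
\begin{pmatrix}0&if(n)\\-if(n)&-\Gamma\end{pmatrix}
\le\begin{pmatrix}f(n)^{2}/\Gamma&0\\0&0\end{pmatrix},
\label{block}
\end{equation}
because the difference of the two sides has zero determinant and
positive trace.

(ii) The thermal bath gives a diagonal operator. Its entries are $0$
on $|g,0\rangle$, $2\kappa n_{\rm th}$ on $|g,1\rangle$,
$\kappa n_{\rm th}$ on $|e,0\rangle$, and $\kappa(n_{\rm th}-n)$ for
$M\ge2$. Qubit excitation gives at most $\Gamma_{\uparrow}$.

(iii) Two-phonon damping gives $-2\kappa_{2}$ on $|g,2\rangle$ and
$-2\kappa_{2}n(n-1)$ on all other states.

On $|g,2\rangle$, the bounds (i) and (iii) sum to at most
$-2\tilde\kappa_{2}$. On the other states with $n\ge2$, they sum to at
most $-2\tilde\kappa_{2}n(n-1)$. Hence
\begin{equation}
\mathcal L^{\dagger}F\le r-\tilde\kappa_{2}\,\hat n(\hat n-1).
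\label{Lyap}
\end{equation}

To avoid assuming finite moments, replace $F$ by $F_{k}=\min(F,k)$,
which differs from a constant by a finite-rank operator. For
$M\le k+1$ the downward steps are unchanged and the upward steps can
only shrink. Above this level all contributions are nonpositive. Thus
Eq.~(\ref{Lyap}) holds for $F_{k}$, with $\hat n(\hat n-1)$ restricted
to $M\le k+1$. Taking the stationary average and letting $k\to\infty$
proves Eq.~(\ref{main3}). Integrating over time gives the same bound
for the long-time average from any initial state with finite
$\langle n\rangle$.

The bound does not depend on $G$, on $\Gamma_{f}$ or on detunings. A
drive mismatch enters $r$ only through $f(1)^{2}/\Gamma$, so no
exponentially accurate tuning is needed.

\subsection{Brightness at finite temperature}

A bound on $g_{2}(0)$ also needs a lower bound on $\langle n\rangle$.
We derive one for Eq.~(\ref{ME}) with $f(1)=0$. Put
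$K^{2}=\Lambda^{2}+G^{2}$ and $s=G^{2}/K^{2}$, and introduce the dark
and bright states
\begin{equation}
\begin{split}
|D\rangle&=\sqrt{1-s}\,|g,1\rangle-\sqrt s\,|g,0\rangle,\\
|B\rangle&=\sqrt{1-s}\,|g,0\rangle+\sqrt s\,|g,1\rangle .
\end{split}
\end{equation}
On $V$, $H_{\rm eff}=K|e,0\rangle\langle B|+{\rm H.c.}$ We write the
dephasing in the equivalent form $2\Gamma_{f}\mathcal D[\Pi_{e}]$.

For $\psi\in V$, consider $0=\langle\psi|\mathcal L\rho|\psi\rangle$.
Every jump term is nonnegative. The mechanical anticommutator terms
have total modulus at most $\gamma_{m}\|\psi\|^{2}$, where
$\gamma_{m}=\kappa(1+3n_{\rm th})$.

First take $\psi=D$ and keep only the qubit-decay jump. This gives
$\Gamma\|\rho^{1/2}\sigma_{+}D\|^{2}\le\gamma_{m}$. By the triangle
inequality,
$\sqrt{sP_{0e}}\le\sqrt{\gamma_{m}/\Gamma}+\sqrt{P_{1e}}$.
Equation~(\ref{flux}) gives $\Gamma P_{1e}\le2\kappa n_{\rm th}$, so
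\begin{equation}
P_{0e}\le\frac{\gamma_{T}}{\Gamma s},\qquad
\gamma_{T}=\big(\sqrt{\gamma_{m}}+\sqrt{2\kappa n_{\rm th}}\big)^{2}.
\end{equation}

Next take $|\psi\rangle=|B\rangle-i\zeta|e,0\rangle$ and drop all jump
terms. With $Y=i|B\rangle\langle e,0|+{\rm H.c.}$ and
$P_{B}=\langle B|\rho|B\rangle$, we get
\begin{equation}
\begin{split}
\gamma_{m}(1+\zeta^{2})\ge{}&2K\zeta(P_{B}-P_{0e})-2\gamma\zeta^{2}P_{0e}\\
&+[K(\zeta^{2}-1)-\gamma\zeta]\langle Y\rangle .
\end{split}
\end{equation}
The choice $\zeta=\gamma/(2K)+\sqrt{1+\gamma^{2}/(4K^{2})}\ge1$
removes the last term. It leaves
$P_{B}\le\zeta^{2}P_{0e}+\zeta\gamma_{m}/K$.

Finally, $|g,0\rangle=\sqrt{1-s}\,|B\rangle-\sqrt s\,|D\rangle$
implies $P_{0g}\le2P_{B}+2s$. Collecting these inequalities,
\begin{equation}
P_{0}\le\xi\equiv2s+\frac{(2\zeta^{2}+1)\gamma_{T}}{\Gamma s}
+\frac{2\zeta\gamma_{m}}{K}.
\end{equation}
Since $\langle n\rangle\ge1-P_{0}$, for $\xi<1$ and
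$\tilde\kappa_{2}>0$ we conclude that
\begin{equation}
g_{2}(0)\le\frac{2\kappa n_{\rm th}}{\tilde\kappa_{2}(1-\xi)^{2}},
\qquad
P_{1}\ge1-\xi-\frac{\kappa n_{\rm th}}{\tilde\kappa_{2}}.
\label{main4}
\end{equation}
At fixed $K$, the choice $s=\sqrt{\gamma_{T}/\Gamma}$ makes
$\xi=O(\sqrt\kappa)$. At any fixed temperature, therefore,
$g_{2}(0)=O(1/Q)$ and $1-P_{1}=O(Q^{-1/2})$.

As an example, take Eq.~(\ref{H2}) with
$K/2\pi=\kappa_{2}/2\pi=0.5$~MHz, $\Gamma/2\pi=1$~MHz,
$\kappa/2\pi=2$~kHz, $\Gamma_{f}=0$, $s=0.1$ and $n_{\rm th}=0.01$.
Equation~(\ref{main4}) guarantees $g_{2}(0)<2.7\times10^{-4}$ and
$P_{1}>0.61$.

For comparison, consider a force-driven NAMR with the same
$\kappa_{2}$. To leading order in $1/\kappa_{2}$, rate balance gives
$P_{2}\simeq\kappa n_{\rm th}P_{1}/\kappa_{2}$ with $P_{1}\le1/2$, so
$g_{2}(0)\gtrsim4\kappa n_{\rm th}/\kappa_{2}$. When thermal noise
dominates, our guaranteed gain in $g_{2}(0)$ is thus at most a factor
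of two. The main gain in that regime is that $P_{1}$ can approach one.

\subsection{Corrections to the effective model}

The results above are exact for Eq.~(\ref{ME}). In the circuit itself,
two further effects make $g_{2}(0)$ nonzero even at zero temperature.

The first is the transformation of the dissipators by $U$. After
averaging, the linear mechanical bath only adds to $\Gamma_{f}$. Qubit
decay acquires a recoil and becomes the time average of
$\Gamma\mathcal D[\sigma_{-}\hat D(-\eta e^{i\omega_{0}t})]$. This can
be included in Eq.~(\ref{main3}).

In the qubit ground state, $F=\hat n-1+|0\rangle\langle0|$. The
averaged decay term in $\mathcal L^{\dagger}F$ is therefore diagonal,
with the entry
\begin{equation}
\Gamma\,\overline{\left(y-1+e^{-y}y^{n}/n!\right)}
\end{equation}
on $|e,n\rangle$. This is at most $\Gamma\overline{y^{2}}/2$ for $n=0$,
and at most $-\Gamma(1-2\bar y)$ for $n\ge1$. For $\bar y<1/2$,
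Eq.~(\ref{main3}) thus holds after replacing $\Gamma$ by
$\Gamma(1-2\bar y)$ in Eq.~(\ref{defs}) and adding
$\Gamma P_{0e}\overline{y^{2}}/2$ to $r$.

This leak is of fourth order in $\eta$, because a one-phonon recoil
from $|e,0\rangle$ stays inside $V$. The parameters of Sec.~II\,B give
$\bar y\simeq0.026$ and $\overline{y^{2}}\simeq10^{-3}$.

The second effect comes from the terms dropped in the RWA. For these
we give only perturbative estimates. Write
$\tilde H=\sum_{\omega}\sigma_{+}A_{\omega}e^{i\omega t}+{\rm H.c.}$
The next term of the averaged Hamiltonian is
$\sum_{\omega\ne0}[\sigma_{+}A_{\omega},\sigma_{-}A_{\omega}^{\dagger}]/\omega$.
Its diagonal part preserves the cutoff, and the resulting shifts
within $V$ can be removed by retuning the drives. At first order in
$\eta$, its off-diagonal part is
\begin{equation}
\frac{\Omega_{\rm p}\Omega_{\rm r}}{2}
\left(\frac{\eta_{-}-\eta_{+}}{\nu}
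-\frac{\eta_{-}+\eta_{+}}{\omega_{0}}\right)\sigma_{z}(b+b^{\dagger})=0 .
\end{equation}
This cancellation is the reason for using both tones $\pm\nu$ in
Eq.~(\ref{drive}).

Off-resonant sidebands also leave a virtual two-phonon population of
order $(\Omega_{\rm p}|\eta|/\omega)^{2}$. It is of order $10^{-3}$ for
the parameters of Sec.~II\,B and falls as $\Omega_{\rm p}^{2}$. If the
dephasing noise is white up to the frequency $\nu$, it also excites
the driven qubit at a rate
$\Gamma_{\uparrow}\sim\Gamma_{f}(\Omega_{\rm p}/\nu)^{2}$, which
enters Eq.~(\ref{main3}). Both effects have counterparts in the
sideband scheme of Ref.~\cite{Wang16}.

\section{Detecting the blockade with the qubit}

As in Ref.~\cite{Wang16}, the qubit can serve as the detector. There,
its excitation signals an imperfect blockade. Here, at zero
temperature, Eq.~(\ref{pew}) gives
\begin{equation}
\langle n\rangle=
\frac{G^{2}(\Gamma+\kappa)}{\kappa(\Lambda^{2}+\kappa\gamma'/2)}\,p_{e},
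\end{equation}
so the steady qubit population measures the brightness.

The cutoff can be tested with sideband Rabi
oscillations~\cite{Meekhof96}. One switches off the carrier and the
two-phonon damping, and selects the qubit in $|g\rangle$. The sideband
is then applied with $G\gg\Gamma,\Gamma_{f},\kappa$, which is feasible
because $G$ is of first order in $\eta_{0}$. For small $\eta$, the
state $|g,n\rangle$ is excited with probability
$\sin^{2}(\sqrt n\,Gt)$. At $t=\pi/G$ this vanishes for $n=0$ and $1$,
and equals $0.93$ for $n=2$. The signal therefore measures the
residual two-phonon population, up to decoherence during the pulse.

\section{Conclusion}

We have shown that a second-order qubit--NAMR coupling suffices for
perfect phonon blockade with near-unit brightness. The required
interaction follows from a modulated longitudinal coupling and can be
as strong as the usual two-phonon coupling. In the effective model at
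zero temperature, $g_{2}(0)$ vanishes for all coupling, decay and
dephasing rates. For a dephasing qubit, this interaction is the only
second-order one with that property, and it approaches the smallest
brightness deficit, $\sqrt{8\kappa/\Gamma}$, allowed in that class.

Two-phonon damping makes the blockade stable against thermal phonons,
drive mismatch and recoil, with bounds that hold in the full Fock
space. The corrections beyond the RWA have been estimated but not
bounded. Since the derivation uses only a modulated longitudinal
coupling and a qubit drive, it also applies to microwave photons and
other bosonic modes.

\end{document}
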